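\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\FL}{{\mathbb F}{\mathcal L}}
\newcommand{\PL}{P_{\mathcal L}}
\newcommand{\ddl}{\left.\frac{d}{d\lambda}\right|_{\lambda=0}}

\begin{document}

\title[Multisymplectic Geometry and Taylor's Theorem]
{Multisymplectic Geometry, Taylor's Theorem, and Covariant Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Marsden and Shkoller [1999]
that a field is stationary for a regular Lagrangian density exactly when its
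Legendre transform solves the multihamiltonian system of the form
$\Omega_{\cH}$. The covariant Legendre transformation is a first order Taylor
approximation. Consequently, along any deformation of a holonomic section of
the primary constraint manifold, the Lagrangian density and the pull-back of
the canonical $(n+1)$-form differ by a term of second order, and the theorem
follows from Cartan's formula. No vector field is prolonged, and neither the
Euler--Lagrange expression nor the multisymplectic form is computed. We then
deduce the companion results of Marsden and Shkoller: the $n+1$ two-forms of
Bridges [1997] are the components of $\Omega_{\cH}$, and their momentum
mappings assemble into a single Noether current.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A motion in particle mechanics has two descriptions. It is a curve in
configuration space that makes the action stationary, and it is a curve in
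extended phase space whose tangent annihilates the canonical two-form. The
Legendre transformation passes from the first to the second. For a field on a
spacetime $X$ of dimension $n+1$, multisymplectic geometry provides the same
pair of descriptions without singling out a time variable, and the two-form
becomes a form of degree $n+2$.

Marsden and Shkoller [1999] place this form, $\Omega_{\cH}$, on the image
$\PL$ of the covariant Legendre transformation. Their Theorem 3.1 says that a
field $\phi$ is stationary if and only if its Legendre transform $z$ satisfies
$z^*(U\hook\Omega_{\cH})=0$ for every vector $U$ tangent to $\PL$. On this
basis they show that the two-forms which Bridges [1997] attaches to the
separate spacetime directions are all contained in $\Omega_{\cH}$. The
Lagrangian version of the theorem goes back to Goldschmidt and Sternberg
[1973], and the framework is that of Gotay et al [1998].

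The difficulty in the theorem is that $U$ is arbitrary, whereas a variation of
$\phi$ moves $z$ only through holonomic sections. There are two standard ways
to deal with this. The first, used by Marsden and Shkoller and reviewed by
Rom\'an-Roy [2009, \S2.2], splits a vector field on the jet bundle into a jet
prolongation, a part tangent to the section, and a part that changes only the
velocities. A separate calculation shows that the last part contributes
nothing. The second, the shortest that we know, factors the Lagrangian
multisymplectic form in coordinates as
\[
\bigl(dy^A-v^A{}_\nu\,dx^\nu\bigr)\wedge
\Bigl(d\frac{\partial L}{\partial v^A{}_\mu}\wedge d^nx_\mu
-\frac{\partial L}{\partial y^A}\,d^{n+1}x\Bigr),
\]
derives the Euler--Lagrange equations from the action by integration by parts,
and compares the two results. This is the method of Lepage forms; see Palese
et al [2016, \S3.3] and, for scalar fields, Bryant et al [2003, Chapter 1].

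Our aim is to remove both the splitting and the calculations. We compare the
two actions \emph{before} differentiating either of them. Deform $z$ in $\PL$
in any way at all, and project the deformation to a family of fields
$\phi_\lambda$. The canonical $(n+1)$-form then pulls back to the value, at the
jet of $\phi_\lambda$, of a tangent approximation to the Lagrangian taken at a
nearby jet. A function and its tangent agree to first order, so the two
actions have the same first variation. This holds for every $U$ at once. The
only other tools are Cartan's formula, Stokes' theorem and a bump function,
all of which the first proof above also needs.

The principle behind the argument is classical. In mechanics, the stationarity
of $p\dot q-H$ with respect to $p$ explains why Hamilton's principle may be
posed in phase space; see Arnold [1989, \S45] and Courant and Hilbert [1953,
Chapter IV, \S9]. The Taylor remainder that we use is the excess function of
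Weierstrass. In field theory, the closest work we know is that of H\'elein and
Kouneiher [2004, \S2.1], who also reach Hamilton's equations without the
Euler--Lagrange equations, in the wider Lepage--Dedecker setting. They first
construct a Hamiltonian function and identify its derivative in the momenta.
The Hamilton--Pontryagin principle of Vankerschaver et al [2012] likewise
frees the momenta, on a larger bundle, and recovers the Euler--Lagrange
equations in coordinates. Our contribution is to apply the remainder estimate
directly to an arbitrary deformation in $\PL$, so that no multiplier, no
Hamiltonian function and no derivative of one has to be considered.

Section \ref{sec2} collects the definitions, and Section \ref{sec3} states and
proves the theorem. In Section \ref{sec4} we recover Bridges' equations from
$\Omega_{\cH}$, and in Section \ref{sec5} we assemble his conservation laws.
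The last two sections follow the lines of Marsden and Shkoller, and are
included so that their main conclusions are proved here in full.

\section{Multisymplectic Geometry}
\label{sec2}

Let $Y\to X$ be a fiber bundle over an oriented manifold $X$ of dimension
$n+1$, without boundary. All maps are smooth. A vector is {\bf vertical} if it
projects to zero in $TX$.

\begin{defn}
The fiber of the {\bf first jet bundle} $J^1(Y)$ over $y\in Y_x$ is the affine
space of linear maps $\gamma:T_xX\to T_yY$ that are right inverses of the
projection. The {\bf first jet} of a section $\phi$ of $Y$ is
$j^1(\phi)(x)=T_x\phi$. \qquad $\Diamond$
\end{defn}

\begin{defn}
The {\bf multiphase space} $\pi:Z\to Y$ is the bundle of those $(n+1)$-forms
on $Y$ that vanish whenever two of their arguments are vertical. Its
{\bf canonical forms} are
\[
\Theta_z(u_0,\dots,u_n)=z(T\pi\cdot u_0,\dots,T\pi\cdot u_n),
\qquad \Omega=-d\Theta. \qquad\Diamond
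\]
\end{defn}

For $z\in Z_y$ and $\gamma\in J^1(Y)_y$, put
$\langle z,\gamma\rangle=\gamma^*z\in\Lambda^{n+1}(X)_x$. This pairing
identifies $Z_y$ with the space of affine maps
$J^1(Y)_y\to\Lambda^{n+1}(X)_x$, that is, $Z$ with the dual jet bundle
$J^1(Y)^\star$. If $z$ is any section of $Z\to X$ and $\phi=\pi\circ z$, then
$T\pi\circ Tz=T\phi$, and so the definition of $\Theta$ reads
\begin{equation}
z^*\Theta=\langle z,j^1(\phi)\rangle. \label{taut}
\end{equation}

A {\bf Lagrangian density} is a bundle map $\cL:J^1(Y)\to\Lambda^{n+1}(X)$
over $X$.

\begin{defn}
The {\bf covariant Legendre transformation} $\FL:J^1(Y)\to Z$ sends
$\gamma\in J^1(Y)_y$ to the affine map tangent to $\cL|_{J^1(Y)_y}$ at
$\gamma$:
\[
\langle\FL(\gamma),\gamma'\rangle=\cL(\gamma)+
\left.\frac{d}{d\varepsilon}\right|_{\varepsilon=0}
\cL\bigl(\gamma+\varepsilon(\gamma'-\gamma)\bigr),
\qquad\gamma'\in J^1(Y)_y. \qquad\Diamond
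\]
\end{defn}

By Taylor's theorem, in any local trivialization,
\begin{equation}
\cL(\gamma')-\langle\FL(\gamma),\gamma'\rangle=O(|\gamma'-\gamma|^2),
\label{taylor}
\end{equation}
uniformly for $\gamma,\gamma'$ that lie near a given jet and over a common
point of $Y$.

We shall also use Cartan's formula in the following form. If
$g_\lambda:X\to P$ is a family of maps with velocity $U$ at $\lambda=0$, and
$\alpha$ is a form on $P$, then
\begin{equation}
\ddl g_\lambda^*\alpha=g_0^*(U\hook d\alpha)+d\,g_0^*(U\hook\alpha).
\label{cartan}
\end{equation}
This is the usual formula for the Lie derivative along
$\partial/\partial\lambda$, applied to the pull-back of $\alpha$ by
$(x,\lambda)\mapsto g_\lambda(x)$.

\section{The Covariant Hamiltonian System}
\label{sec3}

\begin{defn}
The density $\cL$ is {\bf regular} if $\FL$ is a diffeomorphism onto a
submanifold $\PL$ of $Z$, the {\bf primary constraint manifold}. The
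restrictions of $\Theta$ and $\Omega$ to $\PL$ are written $\Theta_{\cH}$ and
$\Omega_{\cH}$. \qquad $\Diamond$
\end{defn}

The subscript refers to the {\bf covariant Hamiltonian} of a connection on
$Y$. It is $\cH(z)=-\langle z,\gamma_y\rangle$ for $z\in\PL$ over $y$, where
$\gamma_y\in J^1(Y)_y$ is the horizontal lift. The forms $\Theta_{\cH}$ and
$\Omega_{\cH}$ are the same for all connections, and this section uses none.

\begin{defn}
The section {\bf conjugate} to $j^1(\phi)$ is $z=\FL\circ j^1(\phi)$. Sections
of $\PL\to X$ that arise in this way are {\bf holonomic}. Such a section is
{\bf Hamiltonian} for $\cH$ if
\[
z^*(U\hook\Omega_{\cH})=0
\]
at every $x\in X$ and for every $U\in T_{z(x)}\PL$. \qquad $\Diamond$
\end{defn}

\begin{defn}
A {\bf variation} of $\phi$ is a family $\phi_\lambda=\eta_\lambda\circ\phi$,
where $\eta_\lambda$ is the flow of a vertical vector field on $Y$ whose
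support lies over a compact set $K\subset X$. We call $\phi$ a
{\bf stationary point} of the action if $\int_K\cL(j^1(\phi_\lambda))$ has
zero derivative at $\lambda=0$ for every variation. \qquad $\Diamond$
\end{defn}

\begin{thm}[Marsden and Shkoller]
\label{main}
Let $\cL$ be regular, let $\phi$ be a section of $Y$, and let
$z=\FL\circ j^1(\phi)$. The following are equivalent:
\begin{itemize}
\item[{\bf (i)}] $\phi$ is a stationary point of $\int_X\cL(j^1(\phi))$;
\item[{\bf (ii)}] $z$ is a Hamiltonian section for $\cH$.
\end{itemize}
\end{thm}

The proof rests on one lemma. In it, the sections $z_\lambda$ with
$\lambda\neq0$ need not be holonomic.

\begin{lemma}
\label{key}
Let $z_\lambda$ be a family of sections of $\PL\to X$ with $z_0=z$ and with
$z_\lambda=z$ outside a compact set $K$. Let $U$ be its velocity at
$\lambda=0$, and let $\phi_\lambda=\pi\circ z_\lambda$. Then
\begin{equation}
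\ddl\int_K\cL(j^1(\phi_\lambda))=-\int_K z^*(U\hook\Omega_{\cH}).
\label{first}
\end{equation}
\end{lemma}

\begin{proof}
Write $z_\lambda=\FL\circ s_\lambda$. For each $x$, the jets $s_\lambda(x)$
and $j^1(\phi_\lambda)(x)$ lie over the same point $\phi_\lambda(x)$ of $Y$.
They coincide at $\lambda=0$, so they differ by $O(\lambda)$. By (\ref{taut})
and (\ref{taylor}), at each point of $X$,
\[
z_\lambda^*\Theta_{\cH}
=\langle\FL\circ s_\lambda,\,j^1(\phi_\lambda)\rangle
=\cL(j^1(\phi_\lambda))+O(\lambda^2).
\]
Differentiating with (\ref{cartan}) gives
\[
\ddl\cL(j^1(\phi_\lambda))
=-z^*(U\hook\Omega_{\cH})+d\,z^*(U\hook\Theta_{\cH}).
\]
Since $U$ vanishes outside $K$, the exact term has integral zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume {\bf (ii)}. Given a variation $\phi_\lambda$, apply the lemma to
$z_\lambda=\FL\circ j^1(\phi_\lambda)$. The right side of (\ref{first})
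vanishes, which is {\bf (i)}.

Assume {\bf (i)}, and fix $x_0\in X$ and $U\in T_{z(x_0)}\PL$. Subtracting a
vector $Tz\cdot w$ from $U$ changes $z^*(U\hook\Omega_{\cH})$ by
$w\hook z^*\Omega_{\cH}$, which is zero because $X$ carries no nonzero
$(n+2)$-form. We may therefore take $U$ to be vertical.

Choose bundle coordinates $(x^\mu,y^A,v^A{}_\mu)$ on $\PL\cong J^1(Y)$ near
$z(x_0)$, and extend $U=(0,a,b)$ with constant components. For a function $f$
on $X$ with small compact support near $x_0$, set
\[
z_\lambda=z+\lambda fU,\qquad\text{so that}\qquad
\phi_\lambda=\phi+\lambda fa.
\]
For small $\lambda$ this $\phi_\lambda$ is a variation. It comes from the
vector field $\chi fa^A\partial/\partial y^A$, where $\chi$ has compact
support in the chart of $Y$ and equals $1$ near $\phi(\operatorname{supp}f)$.
By {\bf (i)} and the lemma,
\[
\int_X f\,z^*(U\hook\Omega_{\cH})=0.
\]
As $f$ is arbitrary, $z^*(U\hook\Omega_{\cH})$ vanishes at $x_0$.
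\end{proof}

Regularity served only to identify $\PL$ with $J^1(Y)$. For an arbitrary
$\cL$, one starts from families $s_\lambda$ of sections of $J^1(Y)$ and uses
$\FL^*\Theta$ in place of $\Theta_{\cH}$. The same proof then shows that
$\phi$ is stationary if and only if $j^1(\phi)^*(W\hook\FL^*\Omega)=0$ for all
vectors $W$ tangent to $J^1(Y)$.

\section{Nonlinear PDEs and Bridges' Two-Forms}
\label{sec4}

We now bring in coordinate formulas. Put
$d^nx_\mu=\partial_\mu\hook d^{n+1}x$, so that
$dx^\nu\wedge d^nx_\mu=\delta^\nu_\mu\,d^{n+1}x$. An element of $Z$ is
$p\,d^{n+1}x+p_A{}^\mu dy^A\wedge d^nx_\mu$, and $\Theta$ is given by the same
expression.

Bridges' setting is $X={\mathbb R}^{n+1}$ and $Y=X\times{\mathbb R}^N$ with
the product connection, for which $\cH=H\,d^{n+1}x$ with $H=-p$. The manifold
$\PL$ is the graph $p=-H$ over $X\times F$, where $F$ is an open set with
coordinates $(y^A,p_A{}^\mu)$. We write a section of $\PL$ as
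$z(x)=(x,\cZ(x))$, and $d_FH$ for the differential of $H$ along $F$. On $F$
there are $n+1$ one-forms and $n+1$ two-forms
\[
\kappa^{(\mu)}=p_A{}^\mu dy^A,\qquad
\omega^{(\mu)}=-d\kappa^{(\mu)}=dy^A\wedge dp_A{}^\mu.
\]
Our sign for $\omega^{(\mu)}$ is chosen to match $\Omega=-d\Theta$. The
opposite choice reverses the sign of the right side of (\ref{bridges}) below.

\begin{prop}
\label{prop4}
The forms $\omega^{(\mu)}$ and the function $H$ assemble into
\begin{equation}
\Omega_{\cH}=\omega^{(\mu)}\wedge d^nx_\mu+dH\wedge d^{n+1}x.
\label{assemble}
\end{equation}
Conversely, $\Omega_{\cH}$ determines each $\omega^{(\mu)}$, since
$U'\hook(U\hook\Omega_{\cH})=\omega^{(\mu)}(U,U')\,d^nx_\mu$ for vertical $U$
and $U'$. A section $\phi$ is stationary if and only if its conjugate section
satisfies Bridges' equation
\begin{equation}
\partial_\mu\cZ\hook\omega^{(\mu)}=d_FH. \label{bridges}
\end{equation}
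\end{prop}

\begin{proof}
Setting $p=-H$ in $\Theta$ gives
\begin{equation}
\Theta_{\cH}=\kappa^{(\mu)}\wedge d^nx_\mu-H\,d^{n+1}x, \label{thetaH}
\end{equation}
and (\ref{assemble}) follows on applying $-d$. Hence, for vertical $U$,
\begin{equation}
U\hook\Omega_{\cH}=(U\hook\omega^{(\mu)})\wedge d^nx_\mu+dH(U)\,d^{n+1}x.
\label{contract}
\end{equation}
Contracting with $U'$ gives the second assertion. Pulling back by $z$ instead
gives
\[
z^*(U\hook\Omega_{\cH})
=\bigl[dH(U)-\omega^{(\mu)}(\partial_\mu\cZ,U)\bigr]\,d^{n+1}x.
\]
As in the proof of Theorem \ref{main}, it suffices to test vertical $U$. Thus
$z$ is Hamiltonian exactly when (\ref{bridges}) holds, and the theorem gives
the last assertion.
\end{proof}

For example, take $N=1$ and $\cL=L\,d^{n+1}x$ with
\[
L=\tfrac12\Bigl((\partial_0\phi)^2-\sum_{i=1}^n(\partial_i\phi)^2\Bigr)
+V(\phi),\qquad
H=\tfrac12\Bigl((p^0)^2-\sum_{i=1}^n(p^i)^2\Bigr)-V(\phi).
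\]
Then (\ref{bridges}) says that $\partial_0\phi=p^0$, $\partial_i\phi=-p^i$ and
$\partial_\mu p^\mu=V'(\phi)$. This is the nonlinear wave equation
$\partial_0^2\phi-\triangle\phi-V'(\phi)=0$.

\section{Symmetry and Conservation Laws}
\label{sec5}

Let $\xi$ generate a flow $\eta_\lambda$ of bundle automorphisms of $Y$, which
may move the points of $X$. Its {\bf canonical lift} is the flow
$z\mapsto(\eta_\lambda^{-1})^*z$ on $Z$, with generator $\xi_Z$. The lift
preserves $\Theta$, by the definition of $\Theta$. Cartan's formula therefore
shows that the {\bf covariant momentum mapping} $J(\xi)=\xi_Z\hook\Theta$
satisfies $dJ(\xi)=\xi_Z\hook\Omega$. Write $J^{\cH}(\xi)$ for its restriction
to $\PL$.

\begin{cor}[Noether's theorem]
\label{noether}
Let $\cL$ be regular, and let $\xi_Z$ be tangent to $\PL$. If $\phi$ is
stationary and $z=\FL\circ j^1(\phi)$, then $d[z^*J^{\cH}(\xi)]=0$.
\end{cor}

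\begin{proof}
By Theorem \ref{main}, $d[z^*J^{\cH}(\xi)]=z^*(\xi_Z\hook\Omega_{\cH})=0$.
\end{proof}

The tangency holds whenever $\cL$ is equivariant. In that case the induced
affine maps between the fibers of $J^1(Y)$ carry tangent approximations of
$\cL$ to tangent approximations of $\cL$, so the canonical lift preserves
$\PL$.

The hypothesis has to refer to the canonical lift. Theorem 5.2 of Marsden and
Shkoller assumes instead that $\cH$ is nowhere locally constant and is
equivariant under the action transported from $J^1(Y)$ by $\FL$. This does not
suffice. Take $n=0$, $L=\frac12v^2+yv$ and $\xi=\partial/\partial y$. Then
$H=\frac12v^2$ is invariant under the transported action and $\phi(x)=x$ is
stationary, but the current $z^*J^{\cH}(\xi)=v+y=1+x$ is not constant.
Theorem \ref{main} is not affected by this point.

Finally, we return to the setting of Section \ref{sec4}.

\begin{prop}
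\label{prop5}
Let $\zeta$ be a vector field on $F$ with $dH(\zeta)=0$, and suppose that
there are functions $N^\mu$ on $F$ with $\zeta\hook\omega^{(\mu)}=dN^\mu$.
Then these $n+1$ momentum mappings assemble into a single one,
\begin{equation}
\zeta\hook\Omega_{\cH}=d(N^\mu d^nx_\mu), \label{mom}
\end{equation}
and $\partial_\mu(N^\mu\circ\cZ)=0$ along every Hamiltonian section.

If $\xi=\xi^A(y)\,\partial/\partial y^A$, and its lift
\[
\zeta=\xi^A\frac{\partial}{\partial y^A}
-p_B{}^\mu\frac{\partial\xi^B}{\partial y^A}\,
\frac{\partial}{\partial p_A{}^\mu}
\]
satisfies $dH(\zeta)=0$, then one may take $N^\mu=\zeta\hook\kappa^{(\mu)}$.
With this choice $J^{\cH}(\xi)=N^\mu d^nx_\mu$, and the conservation law is
that of Corollary \ref{noether}.
\end{prop}

\begin{proof}
Equation (\ref{mom}) is (\ref{contract}) with $U=\zeta$. Its pull-back by a
Hamiltonian section is $0=\partial_\mu(N^\mu\circ\cZ)\,d^{n+1}x$.

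The canonical lift of $\xi$ fixes $x$ and $p$, and acts on each covector
$p_A{}^\mu dy^A$ by the cotangent lift. Its generator is therefore the
displayed $\zeta$, which is tangent to the graph $p=-H$ because $dH(\zeta)=0$.
A cotangent lift preserves $\kappa^{(\mu)}$, so Cartan's formula gives
\[
d(\zeta\hook\kappa^{(\mu)})=-\zeta\hook d\kappa^{(\mu)}
=\zeta\hook\omega^{(\mu)}.
\]
Contracting (\ref{thetaH}) with $\zeta$ gives
$J^{\cH}(\xi)=(\zeta\hook\kappa^{(\mu)})\,d^nx_\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} {\sc Arnold, V.I.}, [1989], {\em Mathematical Methods of
Classical Mechanics}, Second Edition, Springer-Verlag.

\bibitem{Bridges} {\sc Bridges, T.J.}, [1997], {\em Multi-symplectic
structures and wave propagation}, Math. Proc. Camb. Phil. Soc., {\bf 121},
147--190.

\bibitem{BGG} {\sc Bryant, R., P. Griffiths, and D. Grossman}, [2003],
{\em Exterior Differential Systems and Euler--Lagrange Partial Differential
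Equations}, University of Chicago Press; arXiv:math/0207039.

\bibitem{CH} {\sc Courant, R. and D. Hilbert}, [1953], {\em Methods of
Mathematical Physics}, Volume I, Interscience.

\bibitem{GS} {\sc Goldschmidt, H. and S. Sternberg}, [1973], {\em The
Hamilton--Cartan formalism in the calculus of variations}, Ann. Inst. Fourier,
{\bf 23}, 203--267.

\bibitem{GIMM} {\sc Gotay, M.J., J. Isenberg, J.E. Marsden, and
R. Montgomery}, [1998], {\em Momentum maps and classical relativistic fields.
Part I: Covariant field theory}, arXiv:physics/9801019.

\bibitem{HK} {\sc H\'elein, F. and J. Kouneiher}, [2004], {\em Covariant
Hamiltonian formalism for the calculus of variations with several variables:
Lepage--Dedecker versus de Donder--Weyl}, arXiv:math-ph/0401046.

\bibitem{MS} {\sc Marsden, J.E. and S. Shkoller}, [1999], {\em Multisymplectic
geometry, covariant Hamiltonians, and water waves}, Math. Proc. Camb. Phil.
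Soc., {\bf 125}, 553--575. Theorem numbers refer to arXiv:math/9807086.

\bibitem{PRWM} {\sc Palese, M., O. Rossi, E. Winterroth, and J. Musilov\'a},
[2016], {\em Variational sequences, representation sequences and applications
in physics}, SIGMA, {\bf 12}, 045; arXiv:1508.01752.

\bibitem{RR} {\sc Rom\'an-Roy, N.}, [2009], {\em Multisymplectic Lagrangian
and Hamiltonian formalisms of classical field theories}, SIGMA, {\bf 5}, 100;
arXiv:math-ph/0506022.

\bibitem{VYL} {\sc Vankerschaver, J., H. Yoshimura, and M. Leok}, [2012],
{\em The Hamilton--Pontryagin principle and multi-Dirac structures for
classical field theories}, arXiv:1207.2814.

\end{thebibliography}
\end{document}
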